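# Rough Burgers-like systems below the rough path regularity threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hairer and Weber proved global well-posedness of the system $du=[\partial_x^2u+g(u)\partial_xu]\,dt+\theta(u)\,dW$, driven by space-time white noise, for $g\in C^3_b$, $\theta\in C^2_b$ and $u_0\in C^\beta$ with $\beta>1/3$. We prove global strong existence and pathwise uniqueness for $g$ of any Hölder regularity above $3/2$, for bounded Lipschitz and possibly degenerate $\theta$, and for bounded measurable $u_0$. If $\theta\in C_b^2$ is uniformly elliptic, any positive Hölder exponent for $g$ suffices. No gradient structure is assumed.

## 1. Introduction and main result

Let $\mathbb T=\mathbb R/\mathbb Z$ and $\partial=\partial_x$. Let $W$ be a cylindrical Wiener process on $L^2(\mathbb T;\mathbb R^n)$ with respect to a filtration $(\mathcal F_t)$ satisfying the usual conditions. We study
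$$du=[\partial^2u+g(u)\partial u]\,dt+\theta(u)\,dW,\qquad g,\theta:\mathbb R^n\to\mathbb R^{n\times n}.\tag{1}$$
We work on the time interval $[0,1]$. For any other finite horizon only the constants change.

### Previous results

If $g$ is a Jacobian, the nonlinearity is a total derivative and (1) can be treated classically [Gy]. Otherwise the product $g(u)\partial u$ is singular. Hairer [Ha] solved the additive case using rough paths. For multiplicative noise, the best result we know of is the following.

**Theorem** (Hairer–Weber [HW, Theorems 3.5 and 3.6]). *Let $g\in C_b^3$, $\theta\in C^2_b$ and $u_0\in C^\beta$ with $\beta>1/3$. Then (1) has a unique global solution in the sense of controlled rough paths. It is the uniform limit, in probability, of the classical solutions obtained by mollifying $W$ in space.*

Later work treats approximation schemes [HMW, HM], fractional and multidimensional variants [GIP, KM], rough paths of lower regularity [LG], and global existence for the scalar generalised KPZ equation [SS]. To our knowledge, all of it requires at least three derivatives of $g$. Pathwise methods cannot be expected to go below two derivatives, because uniqueness for differential equations driven by rough paths of this regularity fails there [Da].

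Regularisation by noise is known for reaction terms $b(u)$ [ABLM, DHL] and for some rough differential equations [MM]. We know of no such result for the non-gradient term $g(u)\partial u$.

### Solutions

For $\gamma=j+\alpha$ with $j\in\mathbb N_0$ and $\alpha\in(0,1]$, let $\mathcal C^\gamma$ consist of the bounded functions with $j$ bounded derivatives, the last being $\alpha$-Hölder. Thus $\mathcal C^1$ means bounded and Lipschitz, and $C_b^2\subset\mathcal C^2$. We write $\|\cdot\|_p$ for the $L^p(\Omega)$ norm, with $2\le p<\infty$, and $P_t$ for the heat semigroup, with kernel $\Gamma_t$.

For a continuous adapted field $D$ with $D_0=0$, set
$$D_{s,t}=D_t-P_{t-s}D_s,\qquad \omega_a(s,t)=(t-s)^at^{-1/4},\qquad [D]_{p,a;T}=\sup_{s<t\le T,\ x}\frac{\|D_{s,t}(x)\|_p}{\omega_a(s,t)}.$$
We omit $T$ when $T=1$. A field $u$ is *admissible* if
$$u_t=P_tu_0+\int_0^tP_{t-r}\theta(u_r)\,dW_r+D_t,\qquad [D]_{p,3/4}<\infty\ \text{ for all }p.$$
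For a field $Y$ and $k>0$, put $Y^k_r=P_{k\wedge r}Y_{(r-k)^+}$, which is smooth in space. Define
$$\mathcal N_F^\varepsilon(u)_t=\int_0^tP_{t-r}\big[F(u_r^\varepsilon)\partial u_r^\varepsilon\big]dr,\qquad \mathcal N_g(u)=\lim_{\varepsilon\to0}\mathcal N^\varepsilon_{g_\varepsilon}(u).$$
Here $g_\varepsilon$ is a standard mollification of $g$ at scale $\varepsilon^{1/4}$, and $\varepsilon$ runs through the *dyadic* numbers $2^{-j}$, $j\ge0$. Section 3 shows that, under our hypotheses, the limit exists in every $L^p(\Omega)$ for every admissible $u$.

A *solution* of (1) is an admissible $u$ with $D=\mathcal N_g(u)$.

### Main theorem

We assume one of the following.

* **(A)** $\theta\in\mathcal C^1$, and for some $\gamma>1/2$ both $g$ and its curl $(\partial_lg_{ij}-\partial_jg_{il})_{i,j,l}$ belong to $\mathcal C^\gamma$. This holds whenever $g\in\mathcal C^{\gamma'}$ with $\gamma'>3/2$.
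* **(B)** $\theta\theta^{\mathsf T}\ge c\,\mathrm{Id}$ for some $c>0$, and $\theta\in\mathcal C^\mu$, $g\in\mathcal C^\gamma$ with $1\le\mu\le2$ and $\gamma+\mu>2$.

**Theorem 1.** *Assume (A) or (B), and let $u_0\in L^\infty(\mathbb T;\mathbb R^n)$.*

1. *Equation (1) has a solution adapted to the filtration of $W$, and any two solutions are indistinguishable. For every $\beta<1/2$, the parabolic $\beta$-Hölder norm of $u-P_\cdot u_0$ has finite moments of all orders.*
2. *Let $(u_0^{(j)},g^{(j)})\to(u_0,g)$ uniformly, where the $g^{(j)}$ satisfy the same hypothesis and are bounded in $\mathcal C^\gamma$. Then the corresponding solutions converge to $u$ uniformly, in probability.*
3. *Assume (A). Let $(u_0^{(j)},g^{(j)},\theta^{(j)})$ satisfy the assumptions of Hairer and Weber and converge uniformly to $(u_0,g,\theta)$, with $\|g^{(j)}\|_{\mathcal C^\gamma}+\|\theta^{(j)}\|_{\mathcal C^1}$ bounded. Let $\varphi_j$ be smooth probability densities whose supports shrink to $0$. Then the classical solutions with these data and noise $\varphi_j*W$ converge to $u$ uniformly, in probability. In particular, $u$ is the Hairer–Weber solution whenever their assumptions hold.*

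Case (A) weakens all three regularity assumptions of [HW] and adds no new assumption on the data. Case (B) with $\mu=2$ allows every Hölder continuous $g$.

Ellipticity cannot be dropped from (B). Take $n=3$, $\theta=0$, $\gamma<1$ and $u_0=(0,\cos2\pi x,\sin2\pi x)$. Let the only nonzero row of $g$ be the first, equal to $|u_1|^\gamma(0,-u_3,u_2)$ times a radial cutoff that is $1$ on $\{|u|\le2\}$. For small times, a spatially constant $u_1=y(t)$ has to solve $y'=2\pi e^{-8\pi^2t}|y|^\gamma$ with $y(0)=0$, and this equation has many solutions. We do not settle the case of degenerate noise and general $g$ of regularity between $1$ and $3/2$.

### Method

We compare the nonlinearity at delays $k$ and $2k$. The difference splits into a conditionally centred term, a total derivative and a small error. This follows the principle of Lê's stochastic sewing lemma [Lê], as used in [ABLM, DHL]. Defining the nonlinearity as a limit is in the spirit of [GJ, ABLM]. Freezing the noise coefficient to gain Gaussian smoothing is an idea used in [DR]. In case (B) we expand the solution to second order and observe that Gaussian averaging makes every term of the expansion negligible when $g$ is a high-frequency Littlewood–Paley block.

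## 2. Preliminaries

All bounds are uniform in $x$, which we often omit. We write $\mathbb E_r=\mathbb E[\,\cdot\,|\mathcal F_r]$ and always choose jointly measurable versions. Put
$$I_{s,t}f=\int_s^tP_{t-r}f_r\,dr,\qquad I^\tau_{s,t}f=I_{s,t}(1_{[0,\tau]}f),\qquad D^\tau_t=P_{t-t\wedge\tau}D_{t\wedge\tau}.$$
If $D_t=I_{0,t}f$, then $D^\tau_{s,t}=I^\tau_{s,t}f$.

An interval $[s,t]$ is *short* if $t/2\le s<t$. For such an interval, let $\ell=t-s$ and let $k_*$ be the largest dyadic number not exceeding $\ell/2$. Then $r\asymp t$ and $r\ge2k_*$ for all $r\in[s,t]$.

**Lemma 2.** *Let $1/4<a\le3/4$.*

(a) *For $\ell_0>0$,*
$$[D]_{p,a;T}\le[D]_{p,a;(T-\ell_0)^+}+C\sup\Big\{\frac{\|D_{s,t}(x)\|_p}{\omega_a(s,t)}:\ [s,t]\subset[0,T]\text{ short},\ \ell\le\ell_0,\ x\in\mathbb T\Big\}.$$
*In particular, taking $\ell_0=1$, it suffices to estimate $D$ on short intervals.*

(b) *If $ap>1$, then $[D^\tau]_{p,a}\lesssim[D]_{p,a}$ for every stopping time $\tau$.*

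*Proof.* (a) The weight $\omega_a$ is monotone under inclusion of intervals, and $D_{s,t}=P_{t-r}D_{s,r}+D_{r,t}$. First split at $T-\ell_0$. Then split any interval $[s,t]$ that is not short at the points $2^{-j}t$. The pieces are short, and their weights sum to at most $Ct^{a-1/4}\lesssim\omega_a(s,t)$.

(b) The variable $D^\tau_{s,t}(x)$ is an increment of the process $r\mapsto P_{t-r}D_r(x)$ on $[s,t]$. On a short interval this process has $L^p$ increments bounded by $C[D]_{p,a}t^{-1/4}|r-r'|^a$. Apply Kolmogorov's criterion. ∎

The Burkholder and Minkowski inequalities give, for adapted $f$,
$$\Big\|\iint f\,dW\Big\|_p^2\le C_p\iint\|f\|_p^2.\tag{2}$$
For fixed $(r,x)$ and $0\le k<h\le r$, define
$$M^{k,h}(\sigma)=\int_{r-h}^{r-k}\!\int_{\mathbb T}\Gamma_{r-r'}(x-x')\,\sigma_{r'}(x')\,W(dr',dx').$$
Let $\partial M^{k,h}(\sigma)$ be the same integral with kernel $\partial\Gamma$. We have $\int|\partial^j\Gamma_t|^2(1+|x|^2/t)\,dx\lesssim t^{-1/2-j}$ and $\|\Gamma_t\|_{L^2}^2\asymp t^{-1/2}$. Hence, if $\|\sigma_{r'}(x')\|_p\le a(1+|x-x'|/\sqrt h)$ on the domain of integration,
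$$\|M^{k,h}(\sigma)\|_p\lesssim ah^{1/4},\qquad\|\partial M^{k,h}(\sigma)\|_p\lesssim ak^{-1/4}.\tag{3}$$

Now let $Y_t=P_tY_0+\Psi_t+D_t$, where $\Psi_t=\int_0^tP_{t-r}\sigma_r\,dW_r$. Then
$$Y^k_r-Y^h_r=M^{k,h}(\sigma)+P_kD_{r-h,r-k},\qquad\|D_{r-h,r-k}\|_p\le[D]_{p,a;r}\,h^ar^{-1/4}.\tag{4}$$
Let $c_\sigma=\sup_{r'\le r,\,x}\|\sigma_{r'}(x)\|_p$. Below, "increments" are $L^p$ norms of differences between points at parabolic distance $d=|t-t'|^{1/2}+|x-x'|$.

**Lemma 3.** *Let $0<k\le h\le r$ and $1/4<b<1/2$.*

(a) *$\|\partial\Psi_r^k\|_p\lesssim c_\sigma k^{-1/4}$, and the increments of $\Psi$ up to time $r$ are $\lesssim c_\sigma d^{1/2}$.*

(b) *$\|\partial D^k_r-\partial D^h_r\|_p\lesssim[D]_{p,3/4;r}(h/r)^{1/4}$. In particular $\|\partial D^k_r\|_p\lesssim[D]_{p,3/4;r}$. The increments of $D$ up to time $r$ are $\lesssim[D]_{p,3/4;r}\,d$.*

(c) *$\|\partial D^k_r\|_p\lesssim[D]_{p,b;r}\,k^{b-1/2}r^{-1/4}$. With $c_Y=\|Y_0\|_\infty+c_\sigma+[D]_{p,b;r}$, we have $\|\partial Y^k_r\|_p\lesssim c_Y(kr)^{-1/4}$, and the increments of $Y$ on $[r/2,r]\times\mathbb T$ are $\lesssim c_Yr^{-1/4}d^{1/2}$.*

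*Proof.* Part (a) is standard and follows from (2). By (4) and $\|\partial\Gamma_k\|_{L^1}\lesssim k^{-1/2}$,
$$\|\partial D_r^k-\partial D_r^{k'}\|_p\lesssim[D]_{p,a;r}\,k^{a-1/2}r^{-1/4}\qquad(k\le k'\le2k\wedge r).$$
Summing over scales and using $D^r_r=0$ gives the gradient bounds on $D$. For spatial increments, compare $D_r$ with $D_r^k$ for $k=|x-x'|^2\wedge r$. For temporal increments, use $D_t-D_s=D_{s,t}+(P_{t-s}-1)D_s$. Finally, $|\partial P_rY_0|\lesssim r^{-1/2}\|Y_0\|_\infty$, and the increments of $P_\cdot Y_0$ on $[r/2,r]$ are $\lesssim\|Y_0\|_\infty\min(1,r^{-1/2}d)$. ∎

**Lemma 4.** *Let $h\le s$. Suppose $Z$ is adapted, with $\mathbb E_{r-h}Z_r(x)=0$ and $\|Z_r(x)\|_p\le a$ on $[s,t]\times\mathbb T$. Then $\|I^\tau_{s,t}Z\|_p\lesssim a\,h^{1/2}(t-s)^{1/2}$ for every stopping time $\tau$.*

*Proof.* Cut $[s,t]$ into consecutive blocks of length $h$, the last possibly shorter. The integrals of $P_{t-r}Z_r(x)$ over the even blocks are martingale differences, and so are those over the odd blocks. Burkholder's inequality bounds their maximal partial sums as claimed. The incomplete block containing $\tau$ is bounded by the $\ell^2$ norm of the block integrals of $|P_{t-r}Z_r(x)|$, which satisfies the same bound. ∎

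## 3. The nonlinear term and a priori bounds

Fix $0<\alpha<\min(\gamma,3/4)$, with $\alpha>1/2$ in case (A). Put
$$\|F\|_{\alpha,\varepsilon}=\|F\|_{\mathcal C^\alpha}+\varepsilon^{(1-\alpha)/4}\|\nabla F\|_\infty.$$
From now on the scales $\varepsilon,k,h$ are dyadic.

### A one-step identity

Let $Y$ be an admissible field or a convex combination of two, so that its noise coefficient $\sigma$ is bounded. Let $\xi$ be a standard Gaussian vector in $\mathbb R^n$. For $k\ge\varepsilon$, set
$$m_k=\int_\varepsilon^k\|\Gamma_t\|_{L^2}^2\,dt,\qquad\phi_k(y,\vartheta)=\mathbb E\,F(y+m_k^{1/2}\vartheta\xi),\qquad\Phi^k_r=\phi_k(Y^k_r,\sigma_{r-k}).$$
Thus $\Phi^\varepsilon=F(Y^\varepsilon)$ and $m_k\lesssim k^{1/2}$.

Fix $(r,x)$ with $r\ge4k$. Write $M=M^{k,2k}$ and
$$\vartheta=\sigma_{r-2k}(x),\qquad X=M(\mathrm{Id}),\qquad X'=\partial M(\mathrm{Id}),\qquad\hat\Phi=\phi_k(Y^{2k}+\vartheta X,\vartheta),$$
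$$e=M(\sigma-\vartheta)+P_kD_{r-2k,r-k},\qquad e'=\partial M(\sigma-\vartheta),\qquad\mathcal E=k^{-1/4}|e|+|\sigma_{r-k}(x)-\vartheta|.$$
Then $Y^k=Y^{2k}+\vartheta X+e$. The Gaussian vectors $X$ and $X'$ are independent of $\mathcal F_{r-2k}$. They are also independent of each other, because $\int\Gamma_t\,\partial\Gamma_t\,dx=0$. Since $X$ has covariance $(m_{2k}-m_k)\mathrm{Id}$,
$$\mathbb E_{r-2k}\hat\Phi=\Phi^{2k},\qquad\mathbb E_{r-2k}[\hat\Phi\,\vartheta X']=0.$$
Let $z$ be $\mathcal F_{r-2k}$-measurable and let $z'=z+\partial M(\sigma)=z+\vartheta X'+e'$. Then
$$\Phi^kz'-\Phi^{2k}z=Z+R,\qquad\mathbb E_{r-2k}Z=0,\tag{5}$$
where
$$Z=\hat\Phi(z+\vartheta X')-\Phi^{2k}z+\Phi^{2k}e',\qquad R=(\Phi^k-\hat\Phi)z'+(\hat\Phi-\Phi^{2k})e'.$$
If $\|F\|_{\mathcal C^\alpha}\le1$, the following pointwise bounds hold with $\beta=\alpha$:
$$|Z|\lesssim|z|+|X'|+|e'|,\qquad|R|\lesssim k^{\alpha/4}\mathcal E^\beta|z'|+(k^{1/4}+|X|)^\alpha|e'|.\tag{6}$$

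In case (B), if $Y$ is admissible and $\|F\|_{\alpha,\varepsilon}\le1$, then (6) also holds with $\beta=1$, and hence with every $\beta\in[\alpha,1]$. For $k=\varepsilon$ this follows from the bound on $\nabla F$. For $k\ge2\varepsilon$ we have $m_k\asymp k^{1/2}$. Differentiating the Gaussian density then shows that $\phi_k$ has derivative $\lesssim k^{(\alpha-1)/4}$ in $y$. Its derivative in the matrix $\vartheta\vartheta^{\mathsf T}$, which ranges over a convex set of uniformly elliptic matrices, is $\lesssim k^{\alpha/4}$.

**Proposition 5.** *Let $u$ be admissible, let $[s,t]$ be short, and put $A=1+[D]_{p,3/4;t}$. Then*
$$\|\mathcal N_F^\varepsilon(u)_{s,t}\|_p\le C\|F\|_{\alpha,\varepsilon}(1+\ell^{1/4}A)\,\omega_{3/4}(s,t),\tag{7}$$
*where $C$ does not depend on $D$. Moreover, for some $\eta_1>0$ and all $\varepsilon'<\varepsilon$,*
$$[\mathcal N^\varepsilon_F(u)-\mathcal N_F^{\varepsilon'}(u)]_{p,1/2}\le C'\|F\|_{\alpha,\varepsilon}\,\varepsilon^{\eta_1},\tag{8}$$
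*where $C'$ also depends on a bound for $[D]_{2p,3/4}$.*

*Proof.* Normalise $\|F\|_{\alpha,\varepsilon}=1$ and write $u=\Psi+V$. By Lemma 3, $\|\partial V^\varepsilon_r\|_p\lesssim r^{-1/2}+A$. So the contribution of $F(u^\varepsilon)\partial V^\varepsilon$ satisfies (7).

For the other part, let $S^k=\Phi^k\partial\Psi^k$, so that $\|I_{s,t}S^k\|_p\lesssim\ell k^{-1/4}$. This proves (7) if $\varepsilon\ge k_*$.

For $\varepsilon\le k<k_*$, apply (5) with $z=\partial\Psi^{2k}$ and $z'=\partial\Psi^k$. All $L^q$ norms of $z,z',X',e'$ are $\lesssim k^{-1/4}$, independently of $D$. Since $\theta$ is bounded and Lipschitz, $|\theta(y+y_1+y_2)-\theta(y)|\lesssim|y_1|+|y_2|^{1/2}$. We use this with $y_1$ a difference of values of $\Psi$ and $y_2$ a difference of values of $V$. By Lemma 3, the $L^{2p}$ increments of $\sigma=\theta(u)$ on $[r/2,r]$ are then $\lesssim A^{1/2}r^{-1/4}d^{1/2}$. Now (3) and (4) give
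$$\|e'\|_{2p}\lesssim A^{1/2}r^{-1/4},\qquad\|\mathcal E\|_p\lesssim A(k/r)^{1/4}.$$
In either case (A) or (B), we can choose $\beta<1$ in (6) with $\eta_0=(\alpha+\beta-1)/4>0$. By Hölder's inequality, $\|\mathcal E^\beta z'\|_p\le\|\mathcal E\|_p^\beta\|z'\|_{p/(1-\beta)}$. Hence $\|R\|_p\lesssim Ak^{\eta_0}r^{-1/4}$, and Lemma 4 yields
$$\|I_{s,t}(S^k-S^{2k})\|_p\lesssim k^{1/4}\ell^{1/2}+Ak^{\eta_0}\ell t^{-1/4}.\tag{9}$$
Summing up to $k_*$ proves (7).

For (8), choose $k\ge\varepsilon$ with $k\asymp\varepsilon^{\alpha/2}$. If $k>k_*$, then (7) gives the bound $C'k^{1/4}\omega_{1/2}$. Suppose that $k\le k_*$. By (4) and Lemma 3(b), the two integrands containing $\partial V$ differ by at most $C'\varepsilon^{\alpha/4}r^{-1/2}$ in $L^p$. For the terms containing $\partial\Psi$, sum (9) from $\varepsilon$ to $k$ and from $\varepsilon'$ to $k$. This costs $C'k^{\eta_0}\omega_{1/2}$. The two resulting values of $m_k$ differ by at most $C\varepsilon^{1/2}$, so the two versions of $\Phi^k$ differ by at most $C\varepsilon^{\alpha/4}$. This contributes $C\varepsilon^{\alpha/4}k^{-1/4}\ell\lesssim\varepsilon^{\alpha/8}\omega_{1/2}$. ∎

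### Consequences

We have $\|g_\varepsilon\|_{\alpha,\varepsilon}\lesssim\|g\|_{\mathcal C^\alpha}$ and $\|g_\varepsilon-g_{\varepsilon/2}\|_{\alpha,\varepsilon/2}\lesssim\varepsilon^{((\gamma\wedge1)-\alpha)/4}$. By Proposition 5, $\mathcal N_g(u)$ therefore exists, is linear in $g$, and satisfies (7) with the norm $\|g\|_{\mathcal C^\alpha}$. After decreasing $\eta_1$,
$$[\mathcal N^\varepsilon_{g_\varepsilon}(u)-\mathcal N_g(u)]_{p,1/2}\le C'\varepsilon^{\eta_1}\|g\|_{\mathcal C^\gamma},\qquad[\mathcal N_g(u)]_{p,3/4}\le C'\|g\|_{\mathcal C^\alpha}.\tag{10}$$
It has a continuous version by Lemma 3(b) and Kolmogorov's criterion. If $g\in\mathcal C^1$, then $\|g-g_\varepsilon\|_{\alpha,\varepsilon}\to0$, so $\mathcal N^\varepsilon_g(u)\to\mathcal N_g(u)$ as well.

Suppose $u$ is admissible and $D$ equals $\mathcal N_g(u)$ or $\mathcal N^\varepsilon_{g_\varepsilon}(u)$. By (7) and Lemma 2(a), the finite quantity $A(T)=1+[D]_{p,3/4;T}$ satisfies
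$$A(T)\le A((T-\ell_0)^+)+C+C\ell_0^{1/4}A(T).$$
Choosing $\ell_0$ small and iterating gives the a priori bound
$$[D]_{p,3/4}\le C_p.\tag{11}$$
The constant depends on the data only through $\|u_0\|_\infty$, $\|g\|_{\mathcal C^\alpha}$, $\|\theta\|_{\mathcal C^1}$ and, in case (B), the ellipticity constant.

**Remark 6.** In case (A), this section remains valid, with uniform constants, when $W$ is replaced by $\varphi*W$ for a probability density $\varphi$. Indeed, (2) still holds by Young's inequality. One replaces $\Gamma_t$ by $\varphi*\Gamma_t$ in $m_k$, and $X,X'$ remain independent. No lower bound on $m_k$ was used in case (A).

## 4. Differences of admissible fields

We first fix the parameters.

* In case (A), let $\mu=1$, $\alpha'=\alpha$ and $b=3/8$.
* In case (B), let $\alpha'=3/4$ and $b=1/2-\kappa/4$, where $0<\kappa\le1/2$ and $5\kappa<\gamma+\mu-2$.

Put $\eta=(2\alpha'-1)/4\in(0,1/8]$. Let $\nu=\eta/2$ in case (A) and $\nu=\kappa/100$ in case (B). In both cases $b-1/4\ge\eta\ge2\nu$.

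Let $u,\bar u$ be admissible, with the same $\theta$ and $W$. Constants may now depend on bounds for their initial data and for the norms $[D]_{p,3/4}$ and $[\bar D]_{p,3/4}$. Put $w=u-\bar u$ and write $\theta(u)-\theta(\bar u)=Bw$, where $B$ is a bounded adapted field of linear maps. For $\mu>1$ take $B=\int_0^1\nabla\theta(\bar u+\lambda w)\,d\lambda$. For $\mu=1$ take $B=1_{w\ne0}(\theta(u)-\theta(\bar u))\otimes w/|w|^2$.

Given a stopping time $\tau\le1$, let $J=(D-\bar D)^\tau$ and let $v$ solve the linear equation
$$v_t=P_tw_0+\int_0^tP_{t-r}(B_rv_r)\,dW_r+J_t.$$
By uniqueness for this equation, $v=w$ on $[0,\tau]$. Put
$$\mathfrak n(t)=\|w_0\|_\infty+[J]_{2,b;t},$$
which is finite by Lemma 2(b). Gronwall's lemma gives $\|v_r\|_2\lesssim\mathfrak n(r)$. Thus Lemma 3(c) applies to $v$ with $p=2$ and $c_v\lesssim\mathfrak n(r)$.

### Bookkeeping

We must multiply quantities that are linear in $v$ by unbounded random factors without losing integrability. For deterministic $a=a(r)$, write
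$$f=O(a)\ \text{ if }\ |f|\le a\,\Xi,\qquad\qquad f=O_v(a)\ \text{ if }\ |f|\le a\,\Xi\,\Upsilon.$$
Here $\Xi,\Upsilon\ge0$ are adapted fields with $\|\Xi_r(x)\|_p\le C_p$ for all $p$ and $\|\Upsilon_r(x)\|_2\le\mathfrak n(r)$. The field $\Xi$ may depend on $u,\bar u$, the scales $k,h$ and interpolation parameters, with $C_p$ uniform in the scales and parameters. **It may not depend on $\tau$, on the base scale $\varepsilon$, or on $F$.** This holds in every use below, because $\varepsilon$ and $F$ are eliminated by pointwise bounds such as (6).

We have $O(a)\,O_v(a')=O_v(aa')$. By the Cauchy–Schwarz inequality, the class $O_v(a)$ is stable under finite sums, averaging over a parameter, and conditional expectation.

**Lemma 7.** *Let $k\le h$ and $f=O_v(a)$. There is a continuous increasing adapted process $\Lambda$, with $\Lambda_0=0$ and $\mathbb E\Lambda_1\lesssim k$, built only from the dominating fields $\Xi$, with the following property. If $\Lambda_\tau\le K$ and $[s,t]$ is short with $k\le\ell$, then*
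$$\|I^\tau_{s,t}\partial^jf\|_2\le C_Kk^{-\nu}a\,\ell^{1-j/2}\,\mathfrak n(t),\qquad j=0,1.\tag{12}$$
*If in addition $\mathbb E_{r-h}f_r=O_v(a')$, then $\Lambda$ can be chosen so that, whenever $h\le k_*$,*
$$\|I^\tau_{s,t}f\|_2\le C_Kk^{-\nu}\big(ah^{1/2}\ell^{1/2}+a'\ell\big)\,\mathfrak n(t).\tag{13}$$
*Here $a$ and $a'$ stand for their suprema over $[s,t]$.*

*Proof.* Let $q=8/\nu$ and $\Lambda_t=k\int_0^t\int\Xi^q\,dx\,dr$. We have $|\partial^j\Gamma_t|\lesssim H_t:=t^{-j/2}\Gamma_{2t}$. The norm of $H$ in the space dual to $L^{q/2}([0,\ell]\times\mathbb T)$ is $\lesssim\ell^{1-j/2-3/q}$. The Cauchy–Schwarz and Hölder inequalities give, pathwise,
$$|I^\tau_{s,t}\partial^jf(x)|^2\lesssim a^2(K/k)^{2/q}\ell^{1-j/2-3/q}\int_s^t\!\!\int H_{t-r}(x-x')\Upsilon_r(x')^2\,dx'dr.$$
Taking expectations and using $k\le\ell$ proves (12).

For (13), let $f^>=f1_{\{\Xi>k^{-\nu}\}}$ and $f^<=f-f^>$. Since $1_{\{\Xi>k^{-\nu}\}}\le k\,\Xi^{1/\nu}$, we have $f^>=O_v(ak)$. Write
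$$f=(f^<-\mathbb E_{r-h}f^<)+(\mathbb E_{r-h}f+f^>-\mathbb E_{r-h}f^>).$$
The first bracket has $L^2$ norm at most $2ak^{-\nu}\mathfrak n(t)$, and Lemma 4 applies to it. The second bracket is $O_v(a'+ak)$. Apply (12) to it, add the corresponding process to $\Lambda$, and use $k\ell\le h^{1/2}\ell^{1/2}$. ∎

We will apply Lemma 7 with a bounded number of dominating fields for each dyadic pair $k\le h$. Let $\Lambda$ now denote the sum of all the resulting processes. Since $\sum_{k\le h\le1}k<\infty$, we have $\mathbb E\Lambda_1\le C$. The process $\Lambda$ does not depend on $\tau$, so we may define
$$\tau_K=\inf\{t:\Lambda_t\ge K\}\wedge1,\qquad\text{and then}\qquad\mathbb P(\tau_K<1)\le C/K.\tag{14}$$
From now on $\tau\le\tau_K$. For a given short interval, we write
$$f\preceq c\qquad\text{for}\qquad\sup_x\|I^\tau_{s,t}f(x)\|_2\le C_K\,c\,\omega_{1/2}(s,t)\,\mathfrak n(t).$$

### The term to be estimated

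Let $Y=\bar u+\lambda w$, with noise coefficient $\sigma=\lambda\theta(u)+(1-\lambda)\theta(\bar u)$. For smooth $G$, the $i$th component of $G(u^\varepsilon)\partial u^\varepsilon-G(\bar u^\varepsilon)\partial\bar u^\varepsilon$ equals
$$\int_0^1\Big\{\partial\Big[\sum_jG_{ij}(Y^\varepsilon)w_j^\varepsilon\Big]+\sum_{j,l}(\partial_lG_{ij}-\partial_jG_{il})(Y^\varepsilon)\,w_l^\varepsilon\,\partial Y_j^\varepsilon\Big\}d\lambda.\tag{15}$$
Before time $\tau$ we may replace $w$ by $v$. The first term is then $\preceq\|G\|_\infty$, because $\|\partial\Gamma_t\|_{L^1}\lesssim t^{-1/2}$. It remains to estimate, for scalar $F$,
$$\mathcal T^k_F=\int_0^1F(Y^k)\,v_l^k\,\partial Y_j^k\,d\lambda.$$
We suppress the component indices. We also suppress the integral over $\lambda$: all bounds are uniform in $\lambda$, and we integrate before applying Lemma 7.

For $r\ge4k$, put $\Delta=Y^k-Y^{2k}$ and $\Delta_v=v^k-v^{2k}$. By (3), (4) and Lemma 3,
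$$\begin{gathered}\Delta=O(k^{1/4}),\qquad\partial Y^k=O((kr)^{-1/4}),\\ v^k=O_v(1),\qquad\Delta_v=O_v((k/r)^{1/4}),\qquad\partial v^k=O_v((kr)^{-1/4}).\end{gathered}\tag{16}$$
The bounds on $\partial Y^k$, $v^k$ and $\partial v^k$ hold for all $r\ge k$.

## 5. The estimate for general noise

**Proposition 8.** *For $\varepsilon\le k\le k_*$,*
$$\mathcal T_F^\varepsilon\preceq\|F\|_{\mathcal C^{\alpha'}},\qquad\mathcal T^\varepsilon_F-\mathcal T^k_F\preceq k^{\eta/2}\|F\|_{\mathcal C^2}.$$

*Proof.* Normalise $\|F\|_{\mathcal C^{\alpha'}}=1$. Use the notation of Section 3 with $\alpha'$ in place of $\alpha$, and set $S^k=\Phi^kv^k\partial Y^k$. Thus $S^\varepsilon=\mathcal T^\varepsilon_F$. Write $f\simeq f'$ if $f-f'=O_v(k^\eta r^{-1/2})$.

Let $\varepsilon\le k<k_*$ and take $z=\partial Y^{2k}$ in (5). Then
$$z,z'=O((kr)^{-1/4}),\qquad\partial Y^k=z'+O((k/r)^{1/4}),\qquad\mathcal E=O((k/r)^{1/4}),\qquad e'=O(r^{-1/4}).$$
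By (6) with $\beta=\alpha'$, we get $R=O(k^\eta r^{-1/2})$. Also $\Delta_v=M(Bv)+O_v(k^br^{-1/4})$ and $M(Bv)=O_v(k^{1/4})$.

Let $F_k$ be the mollification of $F$ at scale $k^{1/4}$, and put $H=F_k(Y^{2k})$. This field is $\mathcal F_{r-2k}$-measurable, and
$$\Phi^k=H+O(k^{\alpha'/4}),\qquad\partial H=O(k^{\alpha'/4-1/2}r^{-1/4}).$$
Since $b-1/4\ge\eta$ and $\alpha'/4\ge\eta$, these bounds give
$$\begin{aligned}S^k-S^{2k}&=v^{2k}\big(\Phi^k\partial Y^k-\Phi^{2k}z\big)+\Delta_v\Phi^k\partial Y^k\\&\simeq v^{2k}Z+H\,M(Bv)\big(z+\partial M(\sigma)\big).\end{aligned}$$
By the Itô isometry and $\Gamma\partial\Gamma=\frac12\partial(\Gamma^2)$, the conditional expectation of the last line given $\mathcal F_{r-2k}$ is $\frac12H\,\partial\mathsf q$, where
$$\mathsf q_r(x)=\int_{r-2k}^{r-k}\!\int\Gamma_{r-r'}(x-x')^2\,\mathbb E_{r-2k}\big[((Bv)\sigma^{\mathsf T})_{lj}(r',x')\big]dx'dr'.$$
We have $\mathsf q=O_v(k^{1/2})$ and $\partial\mathsf q=O_v(1)$. Thus $Q=\frac12H\mathsf q$ is $\mathcal F_{r-2k}$-measurable, $Q=O_v(k^{1/2})$, and $\partial Q\simeq\frac12H\partial\mathsf q$.

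Consequently $f=S^k-S^{2k}-\partial Q$ satisfies
$$f=O_v((kr)^{-1/4}),\qquad\mathbb E_{r-2k}f=O_v(k^\eta r^{-1/2}).$$
Apply (13) with $h=2k$ to $f$, and (12) to $\partial Q$. This gives $S^k-S^{2k}\preceq k^{\eta-\nu}\le k^{\eta/2}$. Summing over scales, $S^\varepsilon-S^k\preceq k^{\eta/2}$ for all $\varepsilon\le k\le k_*$.

The first claim follows because (12) gives $S^{k_*}\preceq\ell^{1/4-\nu}\le1$. For the second, note that $|\Phi^k-F(Y^k)|\lesssim k^{1/2}\|F\|_{\mathcal C^2}$. Hence (12) gives $S^k-\mathcal T^k_F\preceq k^{1/4-\nu}\|F\|_{\mathcal C^2}$. ∎

## 6. The estimate for elliptic noise

Assume (B). For dyadic $\delta$, call a bounded function $F$ a *$\delta$-block* if its Fourier transform is supported in $\{1/(2\delta)\le|\zeta|\le2/\delta\}$. By Bernstein's lemma [BCD, Chapter 2], $\|\nabla^iF\|_\infty\lesssim\delta^{-i}\|F\|_\infty$. Moreover, for every $N$ we can write $F=(\nabla\cdot\nabla)^N\widetilde F$ with $\|\widetilde F\|_\infty\lesssim\delta^{2N}\|F\|_\infty$.

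**Lemma 9.** *Let $F$ be a $\delta$-block, let $\pi$ be a polynomial of degree at most $d_0$, and let $\Sigma$ be an invertible matrix. Then for all $y$ and $N$,*
$$|\mathbb E[F(y+\Sigma\xi)\pi(\xi)]|\le C_{N,d_0}(\delta\|\Sigma^{-1}\|)^{2N}\|F\|_\infty\,\mathbb E|\pi(\xi)|.$$

*Proof.* Write $F=(\nabla\cdot\nabla)^N\widetilde F$ and integrate by parts $2N$ times in $\xi$. Each integration costs a factor $C\|\Sigma^{-1}\|$. The coefficients of $\pi$ are bounded by $C\,\mathbb E|\pi(\xi)|$, by equivalence of norms in finite dimension. ∎

Choose $c_0>0$ so that, whenever $|y-\bar y|\le2c_0$, all convex combinations of $\theta(y)$ and $\theta(\bar y)$ have uniformly bounded inverses.

**Proposition 10.** *Suppose that $|w|\le2c_0$ on $[0,\tau]$. For every $\delta$-block $F$, every short interval and all sufficiently small $\varepsilon$,*
$$\mathcal T^\varepsilon_F\preceq\delta^{\mu-1-5\kappa}\|F\|_\infty.$$

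*Proof.* Normalise $\|F\|_\infty=1$. Let $h$ be the smallest dyadic number with $h^{1/4}\ge\delta^{1-\kappa}$, and put $L=h^{1/4}/\delta$. Then $\delta^{-\kappa}\le L\le2\delta^{-\kappa}$. Distinct $\delta$ give distinct $h$, so the count of dominating fields used for (14) is respected.

**Step 1: decomposition.** The product rule gives $\mathcal T^k_F-\mathcal T^{2k}_F=f^k+\partial Q^k$, where $Q^k=F(Y^{2k})v^{2k}\Delta$ and
$$\begin{aligned}f^k={}&\Big(\int_0^1\nabla F(Y^{2k}+\lambda'\Delta)\cdot\Delta\,d\lambda'\Big)v^k\,\partial Y^k+F(Y^{2k})\,\Delta_v\,\partial Y^k\\&-\big(\nabla F(Y^{2k})\cdot\partial Y^{2k}\big)v^{2k}\Delta-F(Y^{2k})\,\partial v^{2k}\,\Delta.\end{aligned}\tag{17}$$
By (16),
$$Q^k=O_v(k^{1/4}),\qquad f^k=O_v(\delta^{-1}r^{-1/4}+r^{-1/2}),\qquad\mathcal T^k_F=O_v((kr)^{-1/4}).\tag{18}$$

Let $r\ge2h$, and let $f$ be either $f^k$ with $2k\le h/4$, or $\mathcal T_F^{h/4}$. Since $r\ge h\ge\delta^4$, (18) gives $f=O_v(\delta^{-1}r^{-1/4})$. Let $\chi$ be the indicator of $\{|w_{r-h}(x)|\le2c_0\}$. In Steps 2 and 3 we prove
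$$\mathbb E_{r-h}[\chi f]=O_v(L^4\delta^{\mu-1}r^{-3/4}).\tag{19}$$

**Step 2: polynomial approximation.** Put $\varrho=(h/r)^{1/4}$. We will use
$$\delta\le h^{1/4}\le\varrho\le1,\qquad\varrho^2\le\varrho^\mu,\qquad h^{b-1/2}\le L.\tag{20}$$
A subscript $\circ$ denotes evaluation at $(r-h,x)$. Call a random variable a *polynomial* if, conditionally on $\mathcal F_{r-h}$, it lies in a finite sum of Wiener chaoses of the noise after time $r-h$. All degrees below are bounded by an absolute constant. Products of polynomials are polynomials.

For $r'\in[r-h,r]$, let $\mathsf w=1+|x-x'|/\sqrt h$ and
$$\hat u_{r'}(x')=P_{r'-r+h}u_{r-h}(x')+\theta(u_\circ)\int_{r-h}^{r'}P_{r'-r''}\,dW_{r''}(x').$$
Lemma 3(c) gives $\|u_{r'}(x')-u_\circ\|_p\lesssim\varrho\,\mathsf w^{1/2}$. Then (3) and (4) give
$$\|u_{r'}(x')-\hat u_{r'}(x')\|_p\lesssim h^{1/4}\varrho\,\mathsf w+h^{3/4}r^{-1/4}\lesssim\varrho^2\mathsf w.$$
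Approximate $\theta(u)$ by $\theta(u_\circ)+\nabla\theta(u_\circ)(\hat u-u_\circ)$, omitting the second term if $\mu=1$. Do the same for $\bar u$, and let $\hat\sigma$ be the corresponding convex combination. It is adapted and affine in the noise after time $r-h$. By Taylor's formula,
$$\|\sigma-\hat\sigma\|_p\lesssim\varrho^\mu\mathsf w,\qquad\|\hat\sigma-\sigma_\circ\|_p\lesssim\varrho\,\mathsf w.$$

For the noise coefficient of $v$, write
$$Bv-B_\circ v_\circ=B(v-v_\circ)+(B-B_\circ)v_\circ.$$
The first term has $L^2$ norm $\lesssim\varrho\,\mathsf w\,\mathfrak n(r)$. In the second term $\|B-B_\circ\|_p\lesssim\varrho^{\mu-1}\mathsf w$, and $v_\circ$ factors out of stochastic integrals over $[r-h,r]$. So (3) holds for this difference in the $O_v$ sense, with $a=\varrho^{\mu-1}$.

Combining these facts with (3), (4) and Lemma 3 gives the following polynomial approximations, for $k'\le h/4$. The size bounds both the factor and its approximation. The first two rows are $O$ bounds and the last three are $O_v$ bounds.

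| Factor | Approximation | Size | Error |
|---|---|---|---|
| $\partial Y^{k'}$ | $\partial Y^h+\partial M^{k',h}(\hat\sigma)$ | $(k'r)^{-1/4}$ | $(k')^{-1/4}\varrho^\mu+\varrho$ |
| $\Delta$ | $M^{k,2k}(\hat\sigma)$ | $k^{1/4}$ | $k^{1/4}\varrho^\mu+k^{3/4}r^{-1/4}$ |
| $v^{k'}$ | $v^h+M^{k',h}(B_\circ v_\circ)$ | $1$ | $h^{1/4}\varrho^{\mu-1}+h^br^{-1/4}$ |
| $\Delta_v$ | $M^{k,2k}(B_\circ v_\circ)$ | $\delta^{-1}k^{1/4}$ | $k^{1/4}\varrho^{\mu-1}+k^br^{-1/4}$ |
| $\partial v^{k'}$ | $\partial v^h+\partial M^{k',h}(B_\circ v_\circ)$ | $\delta^{-1}(k'r)^{-1/4}$ | $(k')^{-1/4}\varrho^{\mu-1}+(k')^{b-1/2}r^{-1/4}$ |

By (20), each error is at most $CL\varrho^\mu$ times the listed size. Assign size $1$ to $F$ and size $\delta^{-1}$ to $\nabla F$. Each term of (17), and also $\mathcal T_F^{h/4}$, contains exactly one factor from the last three rows. In each such term the sizes multiply to at most $C\delta^{-1}r^{-1/4}$.

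It remains to expand the factor $F_1(U)$, where $F_1$ is $F$ or a component of $\delta\nabla F$, and $U$ is a convex combination of at most two fields $Y^{k'}$ with $k'\le h/4$. Let $X$ and $U_2$ be the same combinations of $M^{k',h}(\mathrm{Id})$ and of $M^{k',h}(\hat\sigma-\sigma_\circ)$, respectively. Then
$$U=U_1+U_2+O(h^{1/4}\varrho^\mu),\qquad U_1=Y^h+\sigma_\circ X,\qquad U_2=O(h^{1/4}\varrho).$$
Taylor's formula and Bernstein's lemma give
$$F_1(U)=F_1(U_1)+\nabla F_1(U_1)\cdot U_2+O(L^2\varrho^\mu).$$

Therefore, up to an error $O_v(L^2\varrho^\mu\delta^{-1}r^{-1/4})$, the field $f$ is a finite sum of parameter averages of terms $F_2(U_1)\Pi$. Here $F_2$ is a $\delta$-block with $\|F_2\|_\infty\lesssim1$, and $\Pi=O_v(L\delta^{-1}r^{-1/4})$ is a polynomial.

**Step 3: Gaussian averaging.** The vector $X$ is Gaussian and independent of $\mathcal F_{r-h}$. Its covariance is $\varsigma^2\mathrm{Id}$, with
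$$\varsigma^2\ge\int_{h/4}^h\|\Gamma_t\|_{L^2}^2\,dt\gtrsim h^{1/2}.$$
Conditioning on a Gaussian subspace does not increase the chaos degree [Ja, Chapter 4]. Hence $\mathbb E[\Pi\,|\,\mathcal F_{r-h},X]$ is an ordinary polynomial in $X$ of bounded degree, with $\mathcal F_{r-h}$-measurable coefficients.

On $\{\chi=1\}$, apply Lemma 9 conditionally on $\mathcal F_{r-h}$, with $\Sigma=\varsigma\sigma_\circ$. This gives
$$\chi\,\big|\mathbb E_{r-h}[F_2(U_1)\Pi]\big|\le C_NL^{-2N}\mathbb E_{r-h}|\Pi|=O_v(L^{1-2N}\delta^{-1}r^{-1/4}).$$
Choose $N$, depending only on $\kappa$, so that $L^{1-2N}\le\delta^2\le\varrho^\mu$. Since $\varrho^\mu\le L^2\delta^\mu r^{-1/2}$, this proves (19).

**Step 4: summation.** Let $k_0=\min(h/4,k_*)$ and $k_1=\min(k_0,\delta^{48})$. For $\varepsilon\le k_1$,
$$\mathcal T_F^\varepsilon=(\mathcal T^\varepsilon_F-\mathcal T_F^{k_1})+\sum_{k_1\le k<k_0}(f^k+\partial Q^k)+\mathcal T_F^{k_0}.$$
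By Proposition 8 with $\eta=1/8$, the first term is $\preceq k_1^{1/16}\delta^{-2}\le\delta$. The sum has at most $C\log(2/\delta)$ terms, all with $k\ge\delta^{48}$. By (12) and (18), $\partial Q^k\preceq k^{-\nu}L\delta$.

Suppose first that $h\le k_*$, so that $k_0=h/4$. Since $\chi=1$ for $r\le\tau$, we may apply (13) to $\chi f$. Using (19) and $\ell t^{-3/4}\le\omega_{1/2}(s,t)$, each $f^k$, and also $\mathcal T_F^{k_0}$, is
$$\preceq\delta^{-48\nu}\big(\delta^{-1}h^{1/2}+L^4\delta^{\mu-1}\big)\lesssim\delta^{-48\nu}L^4\delta^{\mu-1}.$$

Suppose next that $h>k_*$, so that $k_0\asymp\ell\lesssim h$. Then (12) and (18) suffice:
$$f^k\preceq k^{-\nu}(\delta^{-1}\ell^{1/2}+\ell^{1/4})\lesssim\delta^{-48\nu}L^2\delta,\qquad\mathcal T_F^{k_0}\preceq\ell^{1/4-\nu}\lesssim L\delta^{1-4\nu}.$$

In both cases the total is $\preceq\delta^{\mu-1-4\kappa-48\nu}\log(2/\delta)$. Since $48\nu<\kappa$, the proposition follows. ∎

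## 7. Proof of Theorem 1

### A Lipschitz estimate

In case (A) put $c_0=1$. We claim that if $\tau\le\tau_K$ and $|w|\le2c_0$ on $[0,\tau]$, then
$$\big[(\mathcal N_g(u)-\mathcal N_g(\bar u))^\tau\big]_{2,1/2;t}\le C_K\,\mathfrak n(t).\tag{21}$$
It suffices to consider short intervals. By Lemma 2(b) with $p=4$, the limits established in Section 3 remain valid after stopping.

In case (A), apply (15) and Proposition 8 to $G=g_{\varepsilon'}$. Its curl is bounded in $\mathcal C^\alpha$ uniformly in $\varepsilon'$. Let $\varepsilon\to0$, and then let $\varepsilon'\to0$ using (10).

In case (B), take the Littlewood–Paley decomposition $g=G_{\rm low}+\sum_\delta G_\delta$, which converges in $\mathcal C^\alpha$. The smooth part $G_{\rm low}$ is covered by Proposition 8. We have $\|G_\delta\|_\infty\lesssim\delta^\gamma$, and the components of the curl of $G_\delta$ are $\delta$-blocks of size $\lesssim\delta^{\gamma-1}$. By (15) and Proposition 10, after letting $\varepsilon\to0$ the block $G_\delta$ contributes at most
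$$C_K\big(\delta^\gamma+\delta^{\gamma+\mu-2-5\kappa}\big)\mathfrak n(t).$$
This is summable by the choice of $\kappa$, and (21) follows from (10).

### Stability

**Lemma 11.** *Consider a sequence of pairs $(u,\bar u)$ of admissible fields, with the initial data and each norm $[D]_{p,3/4}$, $[\bar D]_{p,3/4}$ uniformly bounded. If along the sequence*
$$\mathfrak e:=\|u_0-\bar u_0\|_\infty+[D-\mathcal N_g(u)]_{4,1/2}+[\bar D-\mathcal N_g(\bar u)]_{4,1/2}\to0,$$
*then $u-\bar u\to0$ uniformly, in probability.*

*Proof.* We may assume $\|w_0\|_\infty\le c_0$. Put $\tilde w=w-P_\cdot w_0$ and
$$\tau=\tau_K\wedge\inf\{t:\|\tilde w_t\|_\infty\ge c_0\}.$$
By (21) and Lemma 2(b), $[J]_{2,1/2;t}\le C_K\mathfrak n(t)+C\mathfrak e$. Since $\omega_{1/2}=\ell^{1/2-b}\omega_b$, Lemma 2(a) gives
$$\mathfrak n(T)\le\mathfrak n((T-\ell_0)^+)+C_K\ell_0^{1/2-b}\big(\mathfrak n(T)+\mathfrak e\big).$$
Choosing $\ell_0$ small and iterating, we get $\mathfrak n(1)\le C_K'\mathfrak e$. Hence $\sup_{t,x}\|1_{t\le\tau}\tilde w_t(x)\|_2\to0$.

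By Lemma 3(a,b) and Kolmogorov's criterion, a Hölder norm of $\tilde w$ has uniformly bounded moments. Comparing each point with an earlier point of a fine fixed grid shows that $\sup_{t\le\tau}\|\tilde w_t\|_\infty\to0$ in probability. In particular $\mathbb P(\tau<\tau_K)\to0$. Now let $K\to\infty$ and use (14). ∎

### Parts 1 and 2

Uniqueness follows from Lemma 11 applied to a constant sequence with $\mathfrak e=0$.

For existence, consider the delay equation
$$u_t=P_tu_0+\int_0^tP_{t-r}\theta(u_r)\,dW_r+\mathcal N^\varepsilon_{g_\varepsilon}(u)_t.$$
On each successive interval of length $\varepsilon$ the last term is already known. The standard theory for Lipschitz $\theta$ [Wa] therefore gives a solution $u^{(\varepsilon)}$ adapted to the filtration of $W$. The integrand of the last term has $L^p$ norm at most $C_\varepsilon r^{-1/2}$, so $u^{(\varepsilon)}$ is admissible.

By (11), the norms $[D^{(\varepsilon)}]_{p,3/4}$ are bounded uniformly in $\varepsilon$. By (10), $[D^{(\varepsilon)}-\mathcal N_g(u^{(\varepsilon)})]_{4,1/2}\to0$. Lemma 11 shows that $u^{(\varepsilon)}$ converges uniformly in probability to some $u$. The stochastic convolutions converge by (2), so $u$ is admissible by Fatou's lemma.

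For fixed $k$, the map $\mathcal N^k_{g_k}$ is continuous under uniform convergence. By (10), it approximates $\mathcal N_g$ uniformly along the sequence and at $u$. Hence $D=\mathcal N_g(u)$, and $u$ is a solution. The moment bounds follow from (11), Lemma 3(a,b) and Kolmogorov's criterion.

For part 2, note that $D^{(j)}-\mathcal N_g(u^{(j)})=\mathcal N_{g^{(j)}-g}(u^{(j)})$, and that $g^{(j)}\to g$ in $\mathcal C^\alpha$ by interpolation. Apply (11), (10) and Lemma 11.

### Part 3

We first check that each classical solution is a solution in our sense for the noise $\varphi_j*W$. Fix $j$ and omit it from the notation. The derivative $\partial u$ is continuous for $t>0$, and $t^{(1-\beta)/2}\|\partial u_t\|_\infty$ is almost surely bounded for some $\beta\in(0,1)$. Differentiating the mild equation gives
$$\partial u_t=\partial P_tu_0+\int_0^t\partial P_{t-r}[g(u)\partial u]\,dr+\int_0^tP_{t-r}\big[(\nabla\theta(u)\partial u)\,d(\varphi*W)+\theta(u)\,d(\varphi'*W)\big].$$
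Let $\tau'$ be the first time at which $t^{(1-\beta)/2}\|\partial u_t\|_\infty$ exceeds a given level, and put $y(t)=\sup_x\|1_{t<\tau'}\partial u_t(x)\|_p^2$. By (2),
$$y(t)\lesssim t^{\beta-1}+\int_0^t(t-r)^{-1/2}y(r)\,dr.$$
Gronwall's lemma and removal of the stopping give $\|\partial u_t\|_p\lesssim t^{(\beta-1)/2}$, with a constant depending on $j$. So $u$ is admissible.

Moreover, $u_r^\varepsilon\to u_r$ in $C^1$ for $r>0$, and $r^{1/2}\|\partial u^\varepsilon_r\|_\infty$ is almost surely bounded uniformly in $r$ and $\varepsilon$. By dominated convergence, $D=\mathcal N_g(u)$.

By Remark 6, the bounds (10) and (11) now hold uniformly in $j$. Let $u$ again denote the solution from part 1, and regard $W$ as a Brownian sheet. The laws of $(u^{(j)},D^{(j)},u,D,W)$ are tight in the uniform topology. Let $(u',D',u'',D'',W')$ be a limit point in law. Independence of future increments passes to the limit, so $W'$ is a cylindrical Wiener process for the filtration generated by these five fields.

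Fix $(t,x)$. By (2) and the uniform modulus of continuity, the stochastic convolution in the equation for $u^{(j)}$ is approximated in $L^2$, uniformly for large $j$, by finite Itô sums
$$\sum_{i,l}c_{il}\,\theta\big(u^{(j)}_{t_i}(x_l)\big)\,W\big([t_i,t_{i+1}]\times[x_l,x_{l+1}]\big).$$
Here the deterministic numbers $c_{il}$ are the values of a step function approximating the heat kernel in $L^2$. Likewise, by (10), $D^{(j)}_t(x)$ is approximated in $L^2$ by $\mathcal N^k_{g_k}(u^{(j)})_t(x)$, uniformly for large $j$. The same statements hold for $u$ and $D$.

These approximations are continuous functionals of the fields. Passing to the limit and using Fatou's lemma, we find that $u'$ and $u''$ are both solutions of (1) driven by $W'$. By part 1, $u'=u''$. Hence $u^{(j)}-u\to0$ in law, and therefore in probability.

Finally, take $(u_0^{(j)},g^{(j)},\theta^{(j)})$ independent of $j$. The Hairer–Weber theorem quoted in Section 1 then identifies $u$ with their solution. ∎

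## References

* [ABLM] S. Athreya, O. Butkovsky, K. Lê, L. Mytnik, *Well-posedness of stochastic heat equation with distributional drift and skew stochastic heat equation*, Comm. Pure Appl. Math. 77 (2024).
* [BCD] H. Bahouri, J.-Y. Chemin, R. Danchin, *Fourier Analysis and Nonlinear Partial Differential Equations*, Springer, 2011.
* [Da] A. M. Davie, *Differential equations driven by rough paths: an approach via discrete approximation*, Appl. Math. Res. Express (2008).
* [DHL] K. Dareiotis, T. Holland, K. Lê, *Regularisation by multiplicative noise for reaction-diffusion equations*, arXiv:2409.11130.
* [DR] A. Debussche, M. Romito, *Existence of densities for the 3D Navier–Stokes equations driven by Gaussian noise*, Probab. Theory Related Fields 158 (2014).
* [GIP] M. Gubinelli, P. Imkeller, N. Perkowski, *Paracontrolled distributions and singular PDEs*, Forum Math. Pi 3 (2015).
* [GJ] P. Gonçalves, M. Jara, *Nonlinear fluctuations of weakly asymmetric interacting particle systems*, Arch. Ration. Mech. Anal. 212 (2014).
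* [Gy] I. Gyöngy, *Existence and uniqueness results for semilinear stochastic partial differential equations*, Stochastic Process. Appl. 73 (1998).
* [Ha] M. Hairer, *Rough stochastic PDEs*, Comm. Pure Appl. Math. 64 (2011).
* [HM] M. Hairer, K. Matetski, *Optimal rate of convergence for stochastic Burgers-type equations*, arXiv:1504.05134.
* [HMW] M. Hairer, J. Maas, H. Weber, *Approximating rough stochastic PDEs*, Comm. Pure Appl. Math. 67 (2014).
* [HW] M. Hairer, H. Weber, *Rough Burgers-like equations with multiplicative noise*, Probab. Theory Related Fields 155 (2013), 71–126, and erratum; arXiv:1012.1236.
* [Ja] S. Janson, *Gaussian Hilbert Spaces*, Cambridge University Press, 1997.
* [KM] M.-W. Kuo, K. Matetski, *Space-time fractional stochastic Burgers-type equation*, arXiv:2609.20599.
* [Lê] K. Lê, *A stochastic sewing lemma and applications*, Electron. J. Probab. 25 (2020).
* [LG] N. Li, X. Gao, *Rough Burger-like SPDEs*, arXiv:2505.07342.
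* [MM] T. Matsuda, A. Mayorcas, *Pathwise uniqueness for multiplicative Young and rough differential equations driven by fractional Brownian motion*, arXiv:2312.06473.
* [SS] J. Sauer, R. Steele, *Pathwise global-in-time existence for the generalised KPZ equation in the full subcritical regime*, arXiv:2609.09096.
* [Wa] J. B. Walsh, *An introduction to stochastic partial differential equations*, Lecture Notes in Math. 1180, Springer, 1986.
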